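\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Hamc}{\Ham_{\mathrm{c}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{thmA}{Theorem A}

\title{\textbf{A short proof of the flexibility of the Hamiltonian adjoint action}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $u$ be a non-zero smooth function of zero mean on a closed connected symplectic manifold. Buhovsky and Stoki\'c proved that every smooth zero-mean function of uniform norm at most $1$ is a sum of $N$ pullbacks of $u$ by Hamiltonian diffeomorphisms, where $N$ depends only on $u$. We give a short, self-contained proof. Its main point is that conservation of energy and a trigonometric identity produce coboundaries $g-\Theta^*g$ from pullbacks of $u$, with no condition on the derivatives of $g$.
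\end{abstract}

\section{Introduction and main results}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$, and write $C_0^\infty(M)$ for the space of smooth functions whose integral against $\omega^n$ vanishes. This is the Lie algebra of the group $\Ham(M,\omega)$ of Hamiltonian diffeomorphisms, and the adjoint orbit of a function $u$ consists of its pullbacks $\Phi^*u=u\circ\Phi$. The aim of this note is a short proof of the following theorem.

\begin{thm}[Buhovsky--Stoki\'c \cite{BS1}]\label{ThmMain}
For each non-zero $u\in C_0^\infty(M)$ there is $N=N(u)\in\mathbb{N}$ with the following property. Every $f\in C_0^\infty(M)$ with $\|f\|_\infty\le 1$ has the form
\[
f=\sum_{i=1}^N\Phi_i^*u,\qquad \Phi_1,\ldots,\Phi_N\in\Ham(M,\omega).
\]
\end{thm}

As explained in \cite{BS1}, the theorem is an infinitesimal counterpart of Banyaga's simplicity theorem \cite{Ba}. It implies that every invariant norm on $C_0^\infty(M)$ is bounded by a multiple of the uniform norm. For norms that are continuous in the $C^\infty$-topology, this had been shown by Buhovsky and Ostrover \cite{BO}, and again by Lempert \cite{Le}. The only proof of Theorem~\ref{ThmMain} that we know of is the original one. The sequel \cite{BS2}, which treats open manifolds, quotes the local result of \cite{BS1} as an input.

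Like the original proof, ours ends with an application of Polterovich's averaging property. We prove it in Section~\ref{sec:average}, so the argument rests only on textbook facts.

\begin{thmA}[Polterovich \cite{P}]
Let $w$ be a continuous function of zero mean on $M$, and let $\varepsilon>0$. Then $\|\frac1\ell\sum_{j=1}^\ell\Phi_j^*w\|_\infty<\varepsilon$ for some $\ell\in\mathbb{N}$ and some $\Phi_1,\ldots,\Phi_\ell\in\Ham(M,\omega)$.
\end{thmA}

\subsection{Sketch of the proof of Theorem \ref{ThmMain}}

A \emph{coboundary} is a function $g-\Theta^*g$, where $\Theta$ is a Hamiltonian diffeomorphism. We work in a Darboux chart in which $u$ is a coordinate, up to a constant.

\medskip
\noindent\textbf{The coboundary statement:} If $\|g\|_\infty\le1$ and $\Theta$ is supported in a small ball, then $g-\Theta^*g$ is a sum of eight differences of pullbacks of $u$ (Section~\ref{sec:cob}).

\medskip
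\noindent\textbf{The local statement:} A zero-mean function $f$ with small support and $\|f\|_\infty\le 1$ is a sum of boundedly many such coboundaries. Translations reduce $f$ to a combination of identical bumps on a fine lattice, and that combination is a single coboundary (Section~\ref{sec:local}).

\medskip
\noindent\textbf{Globalization:} Modulo coboundaries, every function can be moved into the chart. A half-turn of the chart removes the minus signs at the cost of an error independent of $f$, and Theorem~A absorbs this error (Section~\ref{sec:main}).

\medskip
Several ideas are taken from \cite{BS1}: passing to a fine scale, using a shear to create steep functions, cancelling an uncontrolled term by forming a coboundary, solving a Diophantine difference equation, reordering cells greedily, and averaging at the end. Lemma~\ref{LemEnergy} is a variant of \cite[Proposition 2.3]{BS1}.

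The simplification comes from the coboundary statement. In \cite{BS1} coboundaries are realized one tiny cube at a time, under a bound on the derivative of $g$. This requires two colourings of the grid and two rounds of corrections that normalize the pieces. Here only $\|g\|_\infty$ matters and $\Theta$ may move all the cells at once, so both the colourings and the transfers of mass between neighbouring cubes disappear. In addition, one conservation law replaces the construction and estimation of a symplectic map in \cite[Lemma 2.7]{BS1}. The half-turn makes it unnecessary to prove the averaging property on open manifolds.

Some other ingredients are classical. Lemma~\ref{LemDiff} is a quantitative form of Meisters' theorem on translation-invariant linear forms \cite{Me}. Theorem~\ref{ThmLocal} is a smooth relative, with several terms, of Kwapie\'n's theorem that bounded zero-mean functions are coboundaries \cite{Kw,BBS}. The two oscillations in Section~\ref{sec:cob} are in the spirit of Nash's twist \cite{Na}, and our proof of Theorem~A is Doeblin's contraction argument for Markov chains.

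\subsection{Notation}

On $\R^{2n}$ we use the form $\sum dx_j\wedge dy_j$ and abbreviate $x=x_1$, $y=y_1$. The flow $\phi_H^t$ of a Hamiltonian $H$ is given by $\dot x_j=-\partial H/\partial y_j$, $\dot y_j=\partial H/\partial x_j$. The open ball of radius $\rho$ about the origin is $B_\rho$, and $\Hamc(W)$ is the group generated by Hamiltonians with compact support in an open set $W$. The norm $\|\cdot\|_{C^k}$ is the maximum of the uniform norms of the partial derivatives of order at most $k$.

Suppose that $\phi_H^t(X)$ stays in a compact subset of $W$ for $0\le t\le T$. Multiplying $H$ by a cut-off function gives an element of $\Hamc(W)$ that agrees with $\phi_H^T$ on $X$. We call this \emph{cutting off}. It applies in particular to translations, which are generated by linear Hamiltonians.

\section{A version of the main result for coboundaries}\label{sec:cob}

\begin{theorem}[Coboundary statement]\label{ThmCob}
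Let $g\in C^\infty(B_9)$ satisfy $\|g\|_\infty\le1$, and let $\Theta\in\Hamc(B_1)$. Then there are $\Phi_{i,\pm}\in\Hamc(B_9)$ such that
\[
g-\Theta^*g=\sum_{i=1}^{8}\big(\Phi_{i,+}^*y-\Phi_{i,-}^*y\big).
\]
\end{theorem}

The proof uses one lemma.

\begin{lemma}\label{LemEnergy}
Let $h\in C_c^\infty(B_1)$ satisfy $|\partial_xh|\le 2/3$. Then there is $\Phi\in\Hamc(B_9)$ such that $\Phi(B_1)\subset B_7$ and $\Phi^*x=x+h$ on $B_1$.
\end{lemma}

\begin{proof}
Let $H=x+h$ and $p\in B_1$. Along the flow of $H$ we have $\dot y\ge1/3$, so the point $q=\phi_H^6(p)$ has $y(q)>1$, and hence $h(q)=0$. Conservation of energy gives
\[
x(q)=H(q)=H(p)=x(p)+h(p).
\]
Outside $B_1$ the flow has unit speed, so $\phi_H^t(p)\in B_7$ for $0\le t\le6$. Obtain $\Phi$ by cutting off $\phi_H^6$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmCob}}

Multiplying $g$ by a function with values in $[0,1]$ that equals $1$ on $\supp\Theta$ does not change $g-\Theta^*g$. We may therefore assume that $g\in C_c^\infty(B_1)$. Let $K>0$ be large, let $\theta$ be either of the functions $Kx$ and $Kx+\pi/2$, and put
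\[
\gamma=\arcsin\big(\tfrac12\,g\cos\theta\big)\in C_c^\infty(B_1).
\]
Then
\begin{equation}\label{eq:trig}
\sin(\theta+\gamma)-\sin(\theta-\gamma)=2\cos\theta\sin\gamma=g\cos^2\theta,
\end{equation}
and the right-hand sides for the two choices of $\theta$ add up to $g$.

For large $K$ we have $|\partial_x\gamma|\le(K+\|\partial_xg\|_\infty)/\sqrt3\le 2K/3$. So Lemma~\ref{LemEnergy} applies to $h=\pm\gamma/K$ and gives $\Phi_\pm$ with $\Phi_\pm^*\theta=\theta\pm\gamma$ on $B_1$. The flow of $-K^{-1}\cos\theta$ adds $t\sin\theta$ to $y$ and fixes the other coordinates. Cutting it off at time $1$, we get $S\in\Hamc(B_9)$ with $S^*y-y=\sin\theta$ on $B_7$. Hence
\[
\sin(\theta\pm\gamma)=(S\circ\Phi_\pm)^*y-\Phi_\pm^*y\qquad\text{on }B_1 .
\]
By \eqref{eq:trig}, the function $g$ therefore agrees on $B_1$ with a sum $G$ of four differences of pullbacks of $y$ by elements of $\Hamc(B_9)$. Since $G-g$ vanishes on $B_1$, it is invariant under $\Theta$. Thus $g-\Theta^*g=G-\Theta^*G$, which is a sum of eight such differences.\qed

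\section{A local decomposition into coboundaries}\label{sec:local}

\begin{theorem}[Local statement]\label{ThmLocal}
There is $r=r(n)$ such that every $f\in C_c^\infty(B_{1/2})$ with $\int f=0$ and $\|f\|_\infty\le1$ has the form
\[
f=\sum_{j=1}^r\big(g_j-\Theta_j^*g_j\big),
\]
where $g_j\in C_c^\infty(B_1)$, $\|g_j\|_\infty\le1$ and $\Theta_j\in\Hamc(B_1)$.
\end{theorem}

\subsection{Auxiliary lemmas}

Put $d=2n$ and $I=[-1,1]^d$. For a function $g$ on $\R^d$ write $\Delta_ag=g-g(\cdot+a)$, and for compactly supported $g$ let $Pg=\sum_{v\in\Z^d}g(\cdot+v)$ be its periodization. Fix a smooth function $\chi\ge0$ supported in $I$ with $P\chi=1$; then $\int\chi=1$. Throughout this section $C$ denotes constants that depend only on $d$.

\begin{lemma}\label{LemDiff}
There is a finite set $A\subset[-3,3]^d$ such that every smooth $\psi$ supported in $I$ with $\int\psi=0$ can be written as $\psi=\sum_{a\in A}\Delta_ag_a$, where the $g_a$ are smooth, are supported in $I$, and satisfy $\|g_a\|_\infty\le C\|\psi\|_{C^{2d+2}}$.
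\end{lemma}

\begin{proof}
Fix $\alpha\in[0,1]^d$ and $c>0$ such that $|1-e^{2\pi ik\cdot\alpha}|\ge c|k|^{-d-1}$ for all $k\in\Z^d\setminus\{0\}$. Such an $\alpha$ exists when $c$ is small: the inequality for a given $k$ fails on a set of measure at most $c|k|^{-d-1}$, and these bounds are summable. Let $A=\{\alpha\}\cup(\Z^d\cap[-3,3]^d)$.

The Fourier coefficients $\widehat\psi(k)$ of $P\psi$ decay faster than any power of $|k|$. Moreover $\widehat\psi(0)=0$ and $|\widehat\psi(k)|\le C\|\psi\|_{C^{2d+2}}|k|^{-2d-2}$. Hence
\[
G(p)=\sum_{k\ne0}\frac{\widehat\psi(k)}{1-e^{2\pi ik\cdot\alpha}}\,e^{2\pi ik\cdot p}
\]
is a smooth, real, $\Z^d$-periodic function with $\Delta_\alpha G=P\psi$ and $\|G\|_\infty\le C\|\psi\|_{C^{2d+2}}$.

Put $g_\alpha=\chi G$ and $\eta=\psi-\Delta_\alpha g_\alpha$. Then $\eta$ is supported in $[-2,2]^d$, and $P\eta=P\psi-\Delta_\alpha G=0$. For $v\in\Z^d$ put $g_v=-\chi\cdot\eta(\cdot-v)$. This function vanishes unless $v\in A$, and
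\[
\sum_{v\in\Z^d}\Delta_vg_v=-\chi\, P\eta+\eta\, P\chi=\eta .
\]
So $\psi=\sum_{a\in A}\Delta_ag_a$, and the bounds on the $g_a$ follow from the bound on $G$.
\end{proof}

\begin{lemma}\label{LemPerm}
For every permutation $\sigma$ of $V=\Z^d\cap B_\rho$ there is $\Theta\in\Hamc(B_{\rho+1})$ such that $\Theta(v+p)=\sigma(v)+p$ for all $v\in V$ and $p\in B_{1/5}$.
\end{lemma}

\begin{proof}
Every point of $V$ is joined to the origin by unit steps in $V$, so it suffices to transpose two points at distance $1$. Rotate them by a half-turn about their midpoint, parallel to a coordinate $2$-plane. They remain at distance $1$ from each other, and at distance more than $1/2$ from all other lattice points. At each time and for each of the two points, take the linear Hamiltonian that generates its velocity. Multiply it by a cut-off that equals $1$ within distance $1/5$ of the point and vanishes beyond distance $1/4$. The sum of these two Hamiltonians generates $\Theta$.
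\end{proof}

\subsection{Proof of Theorem \ref{ThmLocal}}

It is enough to obtain $\|g_j\|_\infty\le C$, since each $g_j$ can then be split into $\lceil C\rceil$ equal parts. Dilation by $\lambda$ conjugates $\Hamc(B_1)$ to $\Hamc(B_\lambda)$, preserves uniform norms, and divides derivatives of order $k$ by $\lambda^k$. Taking $\lambda>16\sqrt d$ large, depending on $f$, we may thus work in $B_\lambda$ and assume that
\[
\supp f\subset B_{\lambda/2},\qquad\|f\|_{C^{2d+2}}\le1 .
\]
Let $V=\Z^d\cap B_{3\lambda/4}$, so that $f=\sum_{v\in V}\chi(\cdot-v)f$. Fix $\beta\in C_c^\infty(B_{1/5})$ with $\int\beta=1$, and put
\[
c_v=\int\chi\cdot f(\cdot+v),\qquad \psi_v=\chi\cdot f(\cdot+v)-c_v\beta .
\]
Then $|c_v|\le1$, $\sum_{v\in V}c_v=0$, and
\begin{equation}\label{eq:split}
f=\sum_{v\in V}\psi_v(\cdot-v)+\sum_{v\in V}c_v\,\beta(\cdot-v).
\end{equation}

\noindent\emph{The first sum is a sum of $|A|$ coboundaries.} Each $\psi_v$ is supported in $I$, has zero integral, and satisfies $\|\psi_v\|_{C^{2d+2}}\le C$. Lemma~\ref{LemDiff} gives $\psi_v=\sum_{a\in A}\Delta_ag_{v,a}$. The first sum in \eqref{eq:split} therefore equals
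\[
\sum_{a\in A}\Delta_ag_a,\qquad\text{where}\quad g_a=\sum_{v\in V}g_{v,a}(\cdot-v).
\]
A point lies in at most $3^d$ of the cubes $v+I$, so $\|g_a\|_\infty\le C$. Since $3\lambda/4+4\sqrt d<\lambda$, cutting off gives $\Theta_a\in\Hamc(B_\lambda)$ whose inverse agrees on $\supp g_a$ with the translation by $-a$. Then $\Delta_ag_a=g_a-\Theta_a^*g_a$.

\medskip
\noindent\emph{The second sum is one coboundary.} Enumerate $V$ as $v_1,\ldots,v_J$ so that all the partial sums $s_j=c_{v_1}+\cdots+c_{v_j}$ lie in $[-1,1]$. This can be done one point at a time. Indeed, the unused $c_v$ add up to $-s_j$, so one of them satisfies $c_vs_j\le0$, and we take it next. Note that $s_0=s_J=0$. Let $\Theta\in\Hamc(B_\lambda)$ be given by Lemma~\ref{LemPerm} for the cycle $v_j\mapsto v_{j-1}$, where $v_0=v_J$. The function $g=\sum_js_j\,\beta(\cdot-v_j)$ satisfies $\|g\|_\infty\le\|\beta\|_\infty$ and
\[
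g-\Theta^*g=\sum_{j=1}^J(s_j-s_{j-1})\,\beta(\cdot-v_j)=\sum_{v\in V}c_v\,\beta(\cdot-v).
\]
Thus $f$ is a sum of $|A|+1$ coboundaries with the required bounds.\qed

\section{Proof of Theorem \ref{ThmMain}}\label{sec:main}

Since $u$ is not constant, $du\ne0$ at some point. We use Darboux's theorem in Carath\'eodory's form (see the construction in \cite[\S43]{Ar}): a function with non-zero differential at a point is, up to an additive constant, one of the coordinates of a Darboux chart centred there. So $u=y+c$ on a Darboux ball $B_{10L}$, for some $L>0$ and $c\in\R$.

Divide the coordinates and $u$ by $L$, and divide $\omega$ by $L^2$. This changes neither $\Ham(M,\omega)$ nor $C_0^\infty(M)$. The theorem for $u/L$ implies the theorem for $u$, as one sees by splitting $f$ into $\lceil1/L\rceil$ equal parts. We may therefore assume that $B_{10}\subset M$ is a Darboux ball on which $u=y+c$.

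Let $\Sigma_k$ be the set of sums of exactly $k$ pullbacks of $u$ by elements of $\Ham(M,\omega)$, and let $\mathcal F=\{f\in C_0^\infty(M):\|f\|_\infty\le1\}$. Call a set $E\subset C_0^\infty(M)$ \emph{attainable} if
\[
w+E\subset\Sigma_k\qquad\text{for some }k\in\mathbb{N}\text{ and }w\in C_0^\infty(M).
\]
Attainability passes to subsets, to sums $E+E'$, and to pullbacks $\Psi^*E$ with $\Psi\in\Ham(M,\omega)$. It also passes to multiples $mE\subset E+\cdots+E$ with $m\in\mathbb{N}$.

\medskip
\noindent\textbf{Step 1: the chart.} Cutting off the flow of $\frac12\sum(x_j^2+y_j^2)$ at time $\pi$, we get $R\in\Hamc(B_{10})$ that equals $-\mathrm{Id}$ on $B_9$. The function $w_0=u+R^*u$ is constant on $B_9$, so it is invariant under $\Hamc(B_9)$. For $\Phi_\pm\in\Hamc(B_9)$ it follows that
\[
w_0+\Phi_+^*u-\Phi_-^*u=\Phi_+^*u+\Phi_-^*R^*u\in\Sigma_2 .
\]
By Theorem~\ref{ThmCob}, the set
\[
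E_0=\{g-\Theta^*g:\ g\in C^\infty(M),\ \|g\|_\infty\le1,\ \Theta\in\Hamc(B_1)\}
\]
thus satisfies $8w_0+E_0\subset\Sigma_{16}$, and so it is attainable. By Theorem~\ref{ThmLocal}, the set $E_1=\{f\in\mathcal F:\supp f\subset B_{1/2}\}$ is attainable as well.

\medskip
\noindent\textbf{Step 2: $\mathcal F$ is attainable.} Let $\mathcal G\subset\Ham(M,\omega)$ be the subgroup generated by all conjugates of $\Hamc(B_1)$. For each fixed $\Psi\in\mathcal G$ the set
\[
D_\Psi=\{g-\Psi^*g:\ g\in C^\infty(M),\ \|g\|_\infty\le1\}
\]
is attainable. Indeed, for a generator it lies in a pullback of $E_0$, and $D_{\Psi\Psi'}\subset D_\Psi+D_{\Psi'}$ by telescoping.

The images of $B_1$ under $\Ham(M,\omega)$ cover $M$, and the corresponding conjugate of $\Hamc(B_1)$ acts transitively on each of them. Hence the orbits of $\mathcal G$ are open, and $\mathcal G$ is transitive because $M$ is connected. Fix $\Psi_1,\ldots,\Psi_m\in\mathcal G$ such that the sets $\Psi_i(B_{1/2})$ cover $M$, and fix a subordinate partition of unity $\rho_1,\ldots,\rho_m$. For $f\in\mathcal F$,
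\[
f=\sum_{i=1}^m\big(\rho_if-\Psi_i^*(\rho_if)\big)+\sum_{i=1}^m\Psi_i^*(\rho_if).
\]
The last sum is supported in $B_{1/2}$, has zero mean, and has norm at most $m$. Therefore $\mathcal F\subset D_{\Psi_1}+\cdots+D_{\Psi_m}+mE_1$, and $\mathcal F$ is attainable.

\medskip
\noindent\textbf{Step 3: removing $w$.} Fix $w$ and $k$ with $w+\mathcal F\subset\Sigma_k$. By Theorem~A there are $\Phi_1,\ldots,\Phi_\ell\in\Ham(M,\omega)$ with $\|\sum_j\Phi_j^*w\|_\infty\le\ell/2$. Repeating the list if necessary, we may assume that $\ell\ge2$. Given $f\in\mathcal F$, the function $b=\frac1\ell\big(f-\sum_j\Phi_j^*w\big)$ also lies in $\mathcal F$, and
\[
f=\sum_{j=1}^\ell\Phi_j^*\big(w+b\circ\Phi_j^{-1}\big)\in\Sigma_{k\ell}.
\]
Neither $k$ nor $\ell$ depends on $f$, so Theorem~\ref{ThmMain} holds with $N=k\ell$.\qed

\subsection{The averaging property}\label{sec:average}

\begin{proof}[Proof of Theorem A]
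We keep the chart and the maps $\Psi_1,\ldots,\Psi_m$. Cutting off translations with one fixed cut-off function, we get $\tau_s\in\Hamc(B_4)$, depending smoothly on $s\in B_2$, such that $\tau_s(p)=p+s$ for $p\in B_1$. For $F\in C(M)$ put
\[
TF=\frac1{m\,|B_2|}\sum_{i=1}^m\int_{B_2}F\circ\tau_s\circ\Psi_i^{-1}\,ds .
\]
The operator $T$ fixes constants and preserves the mean over $M$.

Every point of $M$ equals $\Psi_i(p)$ for some $i$ and some $p\in B_1$, and $p+B_2\supset B_1$. So for $F\ge0$ the function $TF$ is everywhere at least $\delta$ times the mean of $F$ over $B_1$, where $\delta=4^{-n}/m$. For arbitrary $F$, apply this to $\max F-F$ and to $F-\min F$. Writing $\osc=\max-\min$, we obtain
\[
\osc TF\le(1-\delta)\osc F .
\]
Since $T^jw$ has zero mean, it follows that $\|T^jw\|_\infty\le(1-\delta)^j\osc w\to0$.

Let $\mathcal C$ be the uniform closure of the set of all averages $\frac1\ell\sum_{j=1}^\ell\Phi_j^*w$. It is closed, convex and invariant under $\Ham(M,\omega)$, so $T\mathcal C\subset\mathcal C$. Hence $T^jw\in\mathcal C$ for all $j$, and $0\in\mathcal C$.
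\end{proof}

\end{document}
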